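# Near-linear time algorithms for matching and dynamic time warping with Monge costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n\times m$ Monge cost matrix in which every row and column has a penalty for staying unmatched, and let $N=n+m$. We compute an optimal matching in $O(N\log N\log(NC))$ time if all costs are integers of absolute value at most $C$, and in $N^{1+o(1)}$ time if they are arbitrary reals. The same bounds hold for dynamic time warping with nonnegative Monge costs. In particular, the geodesic dynamic time warping distance between two curves on the boundary of a simple $k$-gon can be computed exactly in $O(k+N^{1+o(1)}\log k)$ time.

## 1 Introduction

In 1963, Hoffman [18] showed that a greedy rule solves the transportation problem when the cost matrix has the *Monge property*. For a square assignment problem, the rule matches the $i$-th row to the $i$-th column. This relies on all rows and columns being used. If some may stay unmatched, we must decide which ones, and every such decision shifts all later pairs. The standard solution is then the $O(nm)$ time dynamic program for sequence alignment.

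Faster algorithms have been found for matrices with additional structure. Karp and Li [21] treated distances between points on a line, and Colannino et al. [12] solved the many-to-many version of that problem. Marcotte and Suri [22] computed perfect matchings of points on the boundary of a polygon. Aggarwal et al. [3] gave a near-linear time algorithm for *bitonic* Monge matrices in which the smaller side must be matched completely. For weights of the form $a_i+s_iq_j$, Domaniç, Lam and Plaxton [13] achieved $O(N^{3/2}\log^2N)$ time, where $N=n+m$.

The problem has since reappeared as partial optimal transport on the line. There, the algorithms of Bonneel and Coeurjolly [7] and Bai et al. [6] take quadratic time in the worst case, while Chapel and Tavenard [10] obtain near-linear time for the cost $|x-y|$. To our knowledge, no strongly subquadratic algorithm has been published for general Monge matrices. General scaling algorithms [14] use about $\sqrt N$ phases per scale, so faster data structures alone would not take them below $N^{3/2}$. We refer to [9] for a survey of Monge properties.

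Monge matrices also arise when comparing curves. Dynamic time warping (DTW) is the counterpart of the discrete Fréchet distance that sums the distances between matched points. It has no strongly subquadratic algorithm under the strong exponential time hypothesis [1, 8]. Slightly subquadratic algorithms are known [15], as are near-linear time approximations for well-behaved curves [2].

For two curves on the boundary of a simple polygon, van der Horst, van Kreveld, Ophelders and Speckmann gave near-linear time algorithms for the geodesic *Fréchet* distance, approximate in the Euclidean norm [20] and exact in the $L_1$-norm [19]. The exact algorithm cuts the parameter space into rectangles and recurses along the diagonal. In the remaining rectangles it eventually routes all distances through one point, so that each distance is a term for one curve plus a term for the other. Our recursion has a similar shape, but applies to sums of distances and to arbitrary Monge matrices. It yields near-linear time algorithms for matching, partial transport and DTW.

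**Preliminaries.** A matrix $M$ is *Monge* if
$$M[i,j]+M[i',j']\le M[i,j']+M[i',j]\qquad\text{for all } i<i',\ j<j'.$$
A matrix $W$ is *inverse Monge* if $-W$ is Monge. Both properties are preserved when we take a submatrix, add a constant to a row or column, repeat a row or column next to itself, or reverse the order of both the rows and the columns.

Matrices are given implicitly. Evaluating an entry takes constant time, as does an arithmetic operation. The minima and maxima of all rows and columns of a Monge matrix can be found in $O(N)$ time [4].

The *parameter space* is the set of pairs $\{1,\dots,n\}\times\{1,\dots,m\}$. Two pairs $(i,j')$ and $(i',j)$ *cross* if $i<i'$ and $j<j'$. Replacing them by $(i,j)$ and $(i',j')$ does not increase the total in a Monge matrix, nor decrease it in an inverse Monge matrix. It strictly increases the sum of the products of the indices, so repeated replacement terminates. Starting from any multiset of pairs, it ends with the sorted row indices paired with the sorted column indices. We call this process *uncrossing*.

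A *matching* is a possibly empty set of pairs, no two of which share a row or a column. Its *weight* is the sum of its entries in $W$. We write $\nu(X,Y)$ for the maximum weight of a matching between a set $X$ of rows and a set $Y$ of columns, and $\nu(W)$ when all rows and columns are available. We abbreviate $X\cup\{r\}$ to $X+r$ and $Y\setminus\{c\}$ to $Y-c$.

A *cover* of $(X,Y)$ consists of numbers $u_i\ge0$ and $v_j\ge0$ with $W[i,j]\le u_i+v_j$ for all $i\in X$ and $j\in Y$. Egerváry's theorem states that the minimum total $\sum u_i+\sum v_j$ of a cover equals $\nu(X,Y)$; see [24, Chapter 17].

**Problem statement and results.** We consider two problems.

(i) Given a nonnegative Monge matrix $M$, find a cheapest *warping path*. This is a sequence of pairs from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the sum of its entries, and $\mathrm{DTW}(M)$ is the minimum cost.

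(ii) Given an inverse Monge matrix $W$, find a matching of maximum weight.

Problem (ii) is the matching problem with penalties. Suppose that pairs have Monge costs $M$, that leaving row $i$ unmatched costs $f_i$, and that leaving column $j$ unmatched costs $g_j$. The total cost of a matching is then $\sum f_i+\sum g_j$ minus its weight in the inverse Monge matrix
$$W[i,j]=f_i+g_j-M[i,j].\tag{1}$$
By uncrossing, the minimum total cost is also the *edit distance* with substitution costs $M$ and gap costs $f$ and $g$. The rectangular assignment problem, in which all $n\le m$ rows must be matched, is the case $f_i=2n\max|M|+1$ and $g_j=0$.

We solve problems (i) and (ii) deterministically within the following time bounds.

| Entries | Solution | Running time |
|---|---|---|
| integers, at most $C$ | exact | $O(N\log N\log(NC))$ |
| reals | within a factor $1\pm\varepsilon$ | $O(N\log N\log(N/\varepsilon))$ |
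| reals | exact | $N\cdot2^{O(\sqrt{\log N\log\log N})}$ |

The last algorithm only adds, subtracts and compares entries. Its overhead is $N^{o(1)}$, but it is not polylogarithmic. We also extend the first bound to rows and columns with capacities, which covers partial transport on the line under any convex integer-valued cost.

**Algorithmic outline.** Section 5 reduces problem (i) to problem (ii). We solve problem (ii) by divide-and-conquer on the rows, as in Hirschberg's alignment algorithm [17]. This leads to the following subproblem.

(iii) Given a row $h$, find an index $j$ such that some optimal matching pairs rows up to $h$ only with columns up to $j$, and the other rows only with the other columns.

A candidate $j$ divides the parameter space into four quadrants. In [19], the off-diagonal regions are handled by writing their entries as a row term plus a column term. A general Monge matrix has no such form. However, it suffices to *bound* an off-diagonal quadrant by such terms, provided that they come from minimum covers of the two diagonal quadrants.

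We obtain this bound by routing through an artificial row, the *pivot*. If the pivot improves the optimal matching in exactly one diagonal quadrant, then we can discard one off-diagonal quadrant. The covers are never computed. We only need to answer questions of one type.

(iv) Given a threshold, compare it with the amount that the last row, or the last column, adds to the maximum weight.

We answer such a question in linear time, without finding an optimal matching. The sections below start with type (iv) and work back to type (i).

## 2 Marginal values

This section gives the linear-time algorithm for questions of type (iv). We need Shapley's observation [25] that a row and a column complement each other, and we include its short proof.

**Lemma 1.** *For any matrix, any row $r\notin X$ and any column $c\notin Y$,*
$$\nu(X+r,Y+c)+\nu(X,Y)\ \ge\ \nu(X+r,Y)+\nu(X,Y+c).$$

*Proof.* Let $\mu_1$ and $\mu_2$ be optimal for $(X+r,Y)$ and $(X,Y+c)$, and view their union as a bipartite multigraph. The component of $r$ is an alternating path that starts at $r$, possibly without edges. This path enters every column by an edge of $\mu_1$, so it does not contain $c$. Exchange $\mu_1$ and $\mu_2$ along the path. We obtain a matching of $(X,Y)$ and a matching of $(X+r,Y+c)$ with the same total weight. ∎

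Let $W$ be inverse Monge, and let $D[i,j]$ be the maximum weight of a matching between the first $i$ rows and the first $j$ columns. If a non-crossing matching of these uses both row $i$ and column $j$, then it pairs them. Hence $D[i,0]=D[0,j]=0$ and
$$D[i,j]=\max\{D[i,j-1],\ D[i-1,j],\ D[i-1,j-1]+W[i,j]\}.\tag{2}$$
The *marginal values* of row $i$ and column $j$ are
$$\alpha[i,j]=D[i,j]-D[i-1,j],\qquad \beta[i,j]=D[i,j]-D[i,j-1].$$
Both are nonnegative. Recurrence (2) branches, but a comparison of a marginal value with a threshold reduces to a single smaller comparison.

**Lemma 2.** *Let $i,j\ge1$ and $w=W[i,j]$.*

*(a) Let $t\ge0$. If $w\le t$, then $\alpha[i,j]>t$ if and only if $\alpha[i,j-1]>t$. If $w>t$, then $\alpha[i,j]>t$ if and only if $\beta[i-1,j]<w-t$.*

*(b) Let $t>0$. If $w<t$, then $\beta[i,j]\ge t$ if and only if $\beta[i-1,j]\ge t$. If $w\ge t$, then $\beta[i,j]\ge t$ if and only if $\alpha[i,j-1]\le w-t$.*

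*Proof.* Put $a=\alpha[i,j-1]$, $b=\beta[i-1,j]$ and $z=D[i,j]-D[i-1,j-1]$. Then $\alpha[i,j]=z-b$ and $\beta[i,j]=z-a$. Recurrence (2) gives $z=\max\{a,b,w\}$, and Lemma 1 gives $z\ge a+b$.

For (a), first let $w\le t$. If $a>t$, then $z-b\ge a>t$. Conversely, if $z-b>t$, then $z$ is neither $b$ nor $w$, so $a=z>t$. Now let $w>t$. If $w-b>t$, then $z-b>t$. Conversely, if $z-b>t$, then $z=w$ or $z=a$. In the first case $w-b>t$ directly. In the second case $z\ge a+b$ forces $b=0$, so $w-b=w>t$.

For (b), first let $w<t$. If $b\ge t$, then $z-a\ge b\ge t$. Conversely, if $z-a\ge t$, then $z$ is neither $a$ nor $w$, so $b=z\ge t$. Now let $w\ge t$. If $w-a\ge t$, then $z-a\ge t$. Conversely, if $z-a\ge t$, then either $z=w$, or $z=b$ and hence $a=0$. In both cases $w-a\ge t$. ∎

**Lemma 3.** *In $O(i+j)$ time, we can decide whether $\alpha[i,j]>t$ for a given $t\ge0$, and whether $\beta[i,j]\ge t$ for a given $t>0$.*

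*Proof.* After reading one entry, Lemma 2 replaces a question of either form by another such question, or by its negation. The new threshold has the required sign, and $i+j$ decreases by one. We repeat this while counting negations. We stop at a question about $\alpha[i,0]=0$ or $\beta[0,j]=0$, whose answer is no. ∎

We call this procedure a *walk*. It is a discrete analogue of the shooting method for boundary value problems.

## 3 Partitioning the parameter space

We now turn to subproblems of type (iii). Let $m\ge1$ and fix a row $h$ with $1\le h<n$. Write $X_1=\{1,\dots,h\}$ and $X_2=\{h+1,\dots,n\}$. For $0\le j\le m$, write $Y_1(j)=\{1,\dots,j\}$ and $Y_2(j)=\{j+1,\dots,m\}$. The value of the *split* $j$ is
$$F(j)=\nu(X_1,Y_1(j))+\nu(X_2,Y_2(j)).$$
Every non-crossing matching respects some split, so $\max_jF(j)=\nu(W)$. In Section 3.1 we give a criterion that tells on which side of $j$ an optimal split lies. In Section 3.2 we search with this criterion.

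### 3.1 Routing through a pivot

For a real number $t$, the *pivot* $p_t$ is a new row with entries $W[h,\cdot]-t$. Inserting it between rows $h$ and $h+1$ keeps the matrix inverse Monge. Define
$$\lambda(j)=\max_{c\in Y_1(j)}\big(W[h,c]+\nu(X_1,Y_1(j)-c)-\nu(X_1,Y_1(j))\big),$$
$$\rho(j)=\max_{c\in Y_2(j)}\big(W[h,c]+\nu(X_2,Y_2(j)-c)-\nu(X_2,Y_2(j))\big),$$
with $\lambda(0)=\rho(m)=-\infty$. The pivot is either unmatched or matched to some column $c$. Therefore
$$\begin{aligned}\nu(X_1+p_t,Y_1(j))-\nu(X_1,Y_1(j))&=\max\{0,\lambda(j)-t\},\\ \nu(X_2+p_t,Y_2(j))-\nu(X_2,Y_2(j))&=\max\{0,\rho(j)-t\}.\end{aligned}\tag{3}$$

**Lemma 4.** *The function $\lambda$ is non-decreasing and $\rho$ is non-increasing. For any $j$ and $t$, one walk decides whether $\lambda(j)>t$, and one walk decides whether $\rho(j)>t$.*

*Proof.* By Lemma 1, the first difference in (3) is non-decreasing in $j$ and the second is non-increasing. This holds for every $t$, which gives the monotonicity.

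The first difference is the marginal value of the last row of the inverse Monge matrix on $(X_1+p_t,Y_1(j))$. Lemma 3 decides whether it is positive. The second difference has the same form after reversing the rows and columns. ∎

The next lemma bounds an off-diagonal quadrant by row terms and column terms.

**Lemma 5.** *Let $\eta\ge0$. If $\lambda(j)\ge\rho(j)-\eta$, then $F(j')\le F(j)+n\eta$ for all $j'>j$. If $\rho(j)\ge\lambda(j)-\eta$, then $F(j')\le F(j)+n\eta$ for all $j'<j$.*

*Proof.* We start with the first statement, and write $Y_1$ and $Y_2$ for $Y_1(j)$ and $Y_2(j)$. We may assume that $j<m$. Then $\rho(j)$ is finite, and hence so is $\lambda(j)$.

Take a minimum cover $(u,v)$ of $(X_1,Y_1)$, and let $c\in Y_1$ attain $\lambda(j)$. Dropping $c$ leaves a cover of $(X_1,Y_1-c)$, so $\nu(X_1,Y_1-c)\le\nu(X_1,Y_1)-v_c$. It follows that
$$W[h,c]\ge v_c+\lambda(j).$$

Next, let $t=\rho(j)$ and extend $(u,v)$ by a minimum cover of $(X_2+p_t,Y_2)$. By (3), this cover has total $\nu(X_2,Y_2)$. Dropping the pivot leaves a cover of $(X_2,Y_2)$, whose total cannot be smaller. So the pivot receives the number $0$, and
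$$W[h,c']\le v_{c'}+\rho(j)\qquad\text{for all }c'\in Y_2.$$
The numbers $u$ and $v$ now sum to $F(j)$.

Let $i\in X_1$ and $c'\in Y_2$. Since $i\le h$ and $c<c'$, the inverse Monge property gives
$$\begin{aligned}W[i,c']&\le W[i,c]+W[h,c']-W[h,c]\\&\le(u_i+v_c)+(v_{c'}+\rho(j))-(v_c+\lambda(j))\\&\le u_i+v_{c'}+\eta.\end{aligned}$$
For $j'>j$, a matching that respects the split $j'$ has no pair in $X_2\times Y_1$. Each of its at most $n$ entries thus exceeds the sum of its two cover numbers by at most $\eta$. The cover numbers are nonnegative, so $F(j')\le F(j)+n\eta$.

For the second statement, exchange the roles of the two diagonal quadrants. Now $c\in Y_2$ attains $\rho(j)$, and we consider $i\in X_2$ and $c'\in Y_1$. The inequality $W[i,c']\le W[i,c]+W[h,c']-W[h,c]$ still holds, because $h<i$ and $c'<c$. The rest of the argument is the same. ∎

Let $j^*$ be the smallest $j$ with $\lambda(j)>\rho(j)$. Then $1\le j^*\le m$. By Lemma 4, we have $\lambda(j)>\rho(j)$ precisely when $j\ge j^*$. The marginal values of column $j^*$ on the two sides are
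$$\beta_1=\nu(X_1,Y_1(j^*))-\nu(X_1,Y_1(j^*-1)),$$
$$\beta_2=\nu(X_2,Y_2(j^*-1))-\nu(X_2,Y_2(j^*)).$$
A walk compares either of them with a positive threshold; for $\beta_2$ we reverse the rows and columns. We have $F(j^*)-F(j^*-1)=\beta_1-\beta_2$. Applying Lemma 5 with $\eta=0$ at $j^*-1$ and at $j^*$ gives:

**Corollary 6.** *If $\beta_1\ge\beta_2$, then $j^*$ is an optimal split. Otherwise $j^*-1$ is an optimal split.*

### 3.2 Searching for a split

A walk compares $\lambda(j)$ or $\rho(j)$ with a number, but it does not compare them with each other. We therefore search for the split and for the offset of the pivot simultaneously.

**Lemma 7.** *Suppose that all entries of $W$ are at most $C$, and let $0<\eta\le C$. With $O(\log(NC/\eta))$ walks and one scan of row $h$, we can find a split $j$ with $F(j)\ge\nu(W)-n\eta$.*

*Proof.* We first search for $j^*$. If $m=1$, then $j^*=1$, so assume that $m\ge2$. Let $t^*=\max_j\min\{\lambda(j),\rho(j)\}$. For every $j$,
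$$\min\{\lambda(j),\rho(j)\}\le t^*\le\max\{\lambda(j),\rho(j)\}.\tag{4}$$
The second inequality holds because $\lambda(j')\le\lambda(j)$ for $j'\le j$, and $\rho(j')\le\rho(j)$ for $j'\ge j$.

Removing a column lowers a maximum weight by an amount in $[0,C]$. Hence $\lambda(j)$ is smaller than the largest entry of row $h$ in $Y_1(j)$ by an amount in $[0,C]$, and likewise for $\rho(j)$ and $Y_2(j)$. It follows that $t_0-C\le t^*\le t_0$, where $t_0$ is the second largest entry of row $h$, counted with multiplicity.

We maintain an interval $(t^-,t^+]$ that contains $t^*$, initially $(t_0-2C,t_0]$. We also maintain a range of candidates for $j^*$, initially $\{1,\dots,m\}$. While there are at least two candidates, let $j$ be their lower median and perform one of the following steps.

*The interval is longer than $\eta$.* Let $t$ be its midpoint, and test whether $\lambda(j)>t$ and whether $\rho(j)>t$. By (4), two positive answers imply $t^*>t$, and two negative answers imply $t^*\le t$. In both cases we halve the interval. If the answers differ, then we know whether $\lambda(j)>\rho(j)$, and we halve the range of candidates.

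*The interval has length at most $\eta$.* Perform the two tests at $t^-$ and at $t^+$. If the answers differ at either value, we halve the range of candidates. Otherwise, (4) shows that both answers are positive at $t^-$ and both are negative at $t^+$. Then $|\lambda(j)-\rho(j)|\le\eta$, so both parts of Lemma 5 apply and we return $j$.

After $O(\log m+\log(2C/\eta))$ steps, we have either returned a split or found $j^*$. In the latter case, we estimate $\beta_1$ and $\beta_2$ to within $\eta/2$ by bisecting $[0,C]$. We then choose between $j^*$ and $j^*-1$ as in Corollary 6, using the estimates. This loses at most $\eta$. ∎

## 4 Computing a maximum-weight matching

We use the splits of Section 3 to solve problem (ii). The algorithm of Section 4.1 has a running time that depends on the precision. In Section 4.2 we remove this dependence, and in Section 4.3 we add capacities.

### 4.1 Bounded precision

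Suppose that all entries are at most $C>0$. Let $0<\varepsilon\le1$ and fix $\eta=\varepsilon C/n^2$. If there are no columns, we return the empty matching. If there is one row, we return its largest entry if that entry is positive, and the empty matching otherwise. In all other cases we apply Lemma 7 to the middle row and recurse on the two diagonal quadrants.

The subproblems on one level have disjoint rows and disjoint columns. A level therefore takes $O(N\log(N/\varepsilon))$ time and loses a weight of at most $n\eta$. Splits occur on at most $\lceil\log_2n\rceil\le n$ levels, so the total loss is at most $\varepsilon C$. For integer entries, a loss below $1$ is no loss, and we can take $\varepsilon=1/(2C)$. This proves:

**Theorem 8.** *Let $W$ be an inverse Monge matrix with entries at most $C>0$. A matching of weight at least $\nu(W)-\varepsilon C$ can be computed in $O(N\log N\log(N/\varepsilon))$ time. If the entries and $C$ are integers, a maximum-weight matching can be computed in $O(N\log N\log(NC))$ time.*

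If $W$ has a positive entry, we may take $C$ to be the largest one. Then $C\le\nu(W)$, so the first bound gives a $(1-\varepsilon)$-approximation. If $W$ has no positive entry, the empty matching is optimal.

### 4.2 Arbitrary real entries

For real entries, bisection may need arbitrarily many steps to separate $\lambda(j)$ from $\rho(j)$. We avoid this by making one side of the split small. We compute $\rho(j)$ exactly by recursion on the small side, and use it as the threshold for a walk on the large side. As in parametric search [23], a decision procedure resolves comparisons with a value that we do not know.

**Theorem 9.** *A maximum-weight matching in a real inverse Monge matrix can be computed in $N\cdot2^{O(\sqrt{\log N\log\log N})}$ time, using only additions, subtractions and comparisons on the entries.*

*Proof.* Throughout the proof, $N\ge4$ is the size of the original input, and $K=3\cdot2^{\lceil\sqrt{\log N\log\log N}\rceil}$. Consider a subproblem with $n$ rows and $m$ columns. If $n\le K$ or $m=0$, we solve it with recurrence (2) in $O(K(n+m))$ time.

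Otherwise, let $s=\lceil n/K\rceil$. We work in rounds, as long as more than $s$ rows and at least one column remain. In each round, $X_2$ consists of the last $s$ remaining rows. We find an optimal split $j$ of the remaining matrix, solve $(X_2,Y_2(j))$ recursively, and delete these rows and columns. After at most $K$ rounds, either no columns remain, or at most $s$ rows remain and we solve the rest recursively. Every split is optimal, so the union of the computed matchings is optimal.

*Finding a split.* Suppose that $m'$ columns remain, and let $j<m'$. One recursive call computes $\nu_2=\nu(X_2,Y_2(j))$. Put $t=W[h,m']-\nu_2$. Taking $c=m'$ in the definition of $\rho(j)$ shows that $t\le\rho(j)$. By (3), a second recursive call then gives
$$\rho(j)=t+\nu(X_2+p_t,Y_2(j))-\nu_2.$$
One walk now decides whether $\lambda(j)>\rho(j)$, that is, whether $j\ge j^*$.

We probe $j=m'-1,m'-2,m'-4,\dots$, truncated at $0$, until $j<j^*$. We then find $j^*$ by binary search. This takes $O(\log N)$ probes. With $q=m'-j^*+1$, every probe satisfies $|Y_2(j)|\le2q$. Two more recursive calls give $\beta_2$. If $\beta_2=0$, then $\beta_1\ge\beta_2$, and otherwise a walk decides this inequality. Corollary 6 now gives an optimal split.

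*Running time.* Every row of every subproblem is an input row minus a stored offset, so entries still take constant time to evaluate. Apart from its recursive calls, a subproblem takes $O(K(n+m)\log N)$ time.

A round makes $O(\log N)$ calls, each with at most $s+1$ rows and $2q$ columns. It deletes $s$ rows and at least $q-1$ columns. Summing over the rounds and using $K<n$, we get
$$\sum(s+1+2q)\le n+K+2(m+K)\le4(n+m).$$
The total size of the subproblems therefore grows by a factor $O(\log N)$ per level of the recursion.

Since $s+1\le3n/K$, the recursion has depth at most
$$L=\lceil\log N/\log(K/3)\rceil=O\big(\sqrt{\log N/\log\log N}\big).$$
The total time is $KN\cdot O(\log N)^{L+1}=N\cdot2^{O(\sqrt{\log N\log\log N})}$. ∎

### 4.3 Rows and columns with capacities

Let row $i$ and column $j$ have positive integer capacities $\sigma_i$ and $\tau_j$, and let $U$ be the sum of all capacities. A *plan* is a nonnegative matrix $x$ whose row and column sums do not exceed the capacities. Its *mass* is $\sum x_{ij}$ and its *weight* is $\sum x_{ij}W[i,j]$. We represent a plan by its nonzero entries.

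**Theorem 10.** *Let $W$ be an inverse Monge matrix with integer entries of absolute value at most $C$, where $C\ge1$. A maximum-weight plan can be computed in $O(N\log N\log(UC))$ time. A maximum-weight plan of any prescribed feasible mass can be computed in $O(N\log N\log^2(UC))$ time.*

*Proof.* Replace row $i$ by a *run* of $\sigma_i$ copies, and column $j$ by a run of $\tau_j$ copies. By the integrality of network flows, a maximum-weight matching in the expanded matrix gives an optimal plan. We store only the lengths of the runs. The pivot forms a run of its own.

We claim that a walk takes time linear in the number of runs. Consider a *block*, the product of a run of rows and a run of columns, whose entries all equal $w$. A question about $\alpha$ with $w\le t$ skips the rest of the run of columns. A question about $\beta$ with $w<t$ skips the rest of the run of rows. In the other cases of Lemma 2, the walk alternates between the two forms of question while it stays in the block. Two steps then decrease both indices by one, restore the threshold, and negate the answer twice. In every case we can thus leave the block in constant time. Each change of block uses up a run, which proves the claim.

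We apply the algorithm of Section 4.1 with $\eta=1/(2U^2)$, and choose $h$ so that it halves the number of runs of rows. When one run of rows remains, we sort the runs of columns and greedily take the largest positive entries. A split cuts at most one run of columns, so each of the $O(\log N)$ levels has $O(N)$ runs in total. Each split needs $O(\log(UC))$ walks, and the total loss is below $1$. This gives the first bound.

For the second bound, let $G(\kappa)$ be the maximum weight of a plan of mass $\kappa$. This is the value function of a flow problem with integer data. It is therefore concave, integral at integers, and linear between consecutive integers. Its slopes are integers of absolute value at most $2UC$.

For an integer $z$, compute an optimal plan $x_z$ for the matrix with entries $2W[i,j]-(2z+1)$. This plan is optimal for $W$ among the plans of its own mass $\kappa_z$. The slopes of $G$ are at least $z+1$ to the left of $\kappa_z$, and at most $z$ to the right of it. Given $\kappa$, a binary search with $O(\log(UC))$ steps finds a $z$ with $\kappa_z\le\kappa\le\kappa_{z-1}$. The function $G$ is linear on this interval, so the convex combination of $x_z$ and $x_{z-1}$ that has mass $\kappa$ is optimal. ∎

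For sorted points $y_1\le\dots\le y_n$ and $y'_1\le\dots\le y'_m$ and a convex function $\varphi$, the matrix $\varphi(y_i-y'_j)$ is Monge. For integer data, Theorem 10 thus solves partial transport on the line, both with penalties for unmoved mass and with a prescribed mass. For unit masses with penalties, Theorem 9 also allows real costs.

## 5 Computing the dynamic time warping distance

It remains to solve problem (i). We first reduce it to problem (ii), and then apply the result to geodesic distances.

### 5.1 From warping paths to matchings

Let $M$ be a nonnegative Monge matrix. Let $f_i$ be the minimum of row $i$, let $g_j$ be the minimum of column $j$, and put $S=\sum f_i+\sum g_j$. Define $W$ by (1). The next lemma combines uncrossing with the standard reduction from edge covers to matchings; see [24, Chapter 19] for edge covers.

**Lemma 11.** *We have $\mathrm{DTW}(M)=S-\nu(W)$. From a matching of weight $w$ in $W$, we can construct a warping path of cost at most $S-w$ in $O(N)$ time.*

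*Proof.* Given the matching, add a cheapest pair of $M$ for every unmatched row and every unmatched column. The resulting multiset of at most $N$ pairs costs $S-w$ and uses every row and column. Uncross it by sorting the row indices and the column indices with counting sort. This does not increase the cost.

Every index occurs, so the sorted sequence starts at $(1,1)$, ends at $(n,m)$, and advances by $0$ or $1$ in each coordinate. Removing repeated pairs gives a warping path. Since $M\ge0$, this does not increase the cost either.

Conversely, take a warping path, and let $\mu$ be an inclusion-maximal matching among its pairs. For every row and column that $\mu$ leaves unmatched, choose a pair of the path that contains it. These pairs are not in $\mu$. They are distinct, because a pair chosen twice could be added to $\mu$. So the path costs at least the entries of $\mu$ in $M$ plus the minima of the unmatched rows and columns. This sum equals $S$ minus the weight of $\mu$, which is at least $S-\nu(W)$. ∎

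We can compute $f$ and $g$ in $O(N)$ time [4]. Put $C=\max_if_i$. Then $W[i,j]\le f_i\le C$, because $g_j\le M[i,j]$. Also $C\le\mathrm{DTW}(M)$, because a warping path visits every row. If $C=0$, the empty matching is optimal. Otherwise, we apply Theorems 8 and 9 to obtain:

**Theorem 12.** *For a nonnegative Monge matrix, a cheapest warping path can be computed in $N\cdot2^{O(\sqrt{\log N\log\log N})}$ time, and a $(1+\varepsilon)$-approximation in $O(N\log N\log(N/\varepsilon))$ time. If the entries are integers that are at most $C$, where $C\ge1$, a cheapest warping path can be computed in $O(N\log N\log(NC))$ time.*

For example, the theorem applies to squared Euclidean distances between two sequences in a fixed dimension that are non-decreasing in every coordinate, since a sum of Monge matrices is Monge.

The diagonal steps of DTW are essential here. For any matrix $Z$ with entries in $\{0,1\}$, the matrix $N^2-(i+j)^2+Z[i,j]$ is nonnegative and Monge. A path without diagonal steps meets every antidiagonal once, and every pair lies on such a path. The cost of the cheapest such path therefore reveals whether $Z$ contains a zero. So without diagonal steps, a deterministic algorithm must read all $nm$ entries in the worst case.

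### 5.2 Curves on a simple polygon

Let $P$ be a simple polygon with $k$ vertices. Let $R$ and $B$ be interior-disjoint, oppositely oriented curves on its boundary. We assume that their vertices occur in the cyclic order $r_1,\dots,r_n,b_m,\dots,b_1$. Let $d$ be the geodesic distance in $P$ under the Euclidean norm or the $L_1$-norm. The geodesic DTW distance between $R$ and $B$ is $\mathrm{DTW}(M)$ for $M[i,j]=d(r_i,b_j)$.

It is well known that this matrix is Monge. For $i<i'$ and $j<j'$, a geodesic from $r_i$ to $b_{j'}$ meets a geodesic from $r_{i'}$ to $b_j$, because their endpoints alternate along the boundary. Exchanging their parts after a common point gives paths from $r_i$ to $b_j$ and from $r_{i'}$ to $b_{j'}$ with the same total length.

After $O(k)$ preprocessing time, which includes a triangulation [11], we can evaluate an entry in $O(\log k)$ time. For the Euclidean norm we use the data structure of Guibas and Hershberger [16], in the real RAM with square roots. For the $L_1$-norm we use that of Bae and Wang [5].

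A Euclidean geodesic is also an $L_1$-geodesic [5], and it bends only at vertices of $P$. Hence, if all coordinates are integers of absolute value at most $\Delta$, the $L_1$-distances are integers of size $O(k\Delta)$. Combining these facts with Theorems 9 and 12, we arrive at our final result.

**Theorem 13.** *Consider two interior-disjoint, oppositely oriented curves with $N$ vertices in total on the boundary of a simple $k$-gon, and measure geodesics in the Euclidean norm or the $L_1$-norm.*

*(a) The geodesic DTW distance, and the geodesic edit distance with arbitrary gap costs, can be computed exactly in $O(k)+N\cdot2^{O(\sqrt{\log N\log\log N})}\log k$ time.*

*(b) A $(1+\varepsilon)$-approximation of the geodesic DTW distance can be computed in $O(k+N\log N\log(N/\varepsilon)\log k)$ time.*

*(c) For the $L_1$-norm and integer coordinates of absolute value at most $\Delta$, the geodesic DTW distance can be computed exactly in $O(k+N\log N\log(Nk\Delta)\log k)$ time.*
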